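\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Linear growth and the universal coalescent structure]{Linear growth characterises the universal coalescent structure of branching trees in varying environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a discrete-time branching process with arbitrary types in an arbitrary varying environment, conditioned to survive for $n$ generations. We study its genealogy around the ancestral line of a uniformly chosen survivor. We assume only that each individual runs some risk of being childless, and that the survival probability and the population sizes obey polynomial bounds. We prove that the number of relatives of a typical ancestor within $r$ generations grows at least linearly in $r$. The growth exponent equals one if and only if the genealogy is the universal one at almost every time and scale, with the topology of Kingman's coalescent and an explicit mixture of i.i.d.\ split times. In particular, Kolmogorov's estimate at the level of exponents already forces this genealogy. No moment, irreducibility, stationarity or mixing condition is needed. The proof uses a discounted spine and two martingales indexed by the scale.
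\end{abstract}

\maketitle

\noindent{\sc Key words and phrases}: multitype branching processes, varying environments, coalescent, genealogy, spines, universality, growth exponent.

\noindent MSC 2020 subject classifications: 60J80, 60F17, 60J90.

\section{Introduction and main results}

This article asks which branching processes have the universal genealogy of the critical finite-variance Galton--Watson process.

Harris, Johnston and Roberts \cite{HJR} found that a uniform sample from such a process, conditioned to be alive at a large time, has a limiting genealogy which does not depend on the offspring law. Its topology is that of Kingman's coalescent and its split times are a mixture of i.i.d.\ variables. It is the tree spanned by a sample from the Brownian coalescent point process of Popovic \cite{Pop}. Harris, Palau and Pardo \cite{HPP} obtained the same limit, after a deterministic time change, for single-type processes in varying environments that are critical and regular in the sense of Kersting \cite{K20}; see also \cite{K22,BFS}.

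For general type spaces, Foutel-Rodier \cite{FR} proved convergence to the Brownian coalescent point process and to the continuum random tree. He assumes that all offspring moments are bounded and that the mean semigroup converges uniformly. Horton and Powell \cite{HP} reached the continuum random tree in continuous time under finite variance and exponential convergence of the semigroup. Other limits also occur. Heavy-tailed offspring laws produce multiple mergers \cite{HJP} and change the Yaglom limit \cite{Slack,CHPP}. Binary branching can produce multiple mergers too, when some types are very successful \cite{FST}.

These universality theorems rely on moment conditions and, when there are types, on a hypothesis that makes the types average out. They do not say what separates the universal class from the others. We show that, locally, the separation is made by a single growth exponent. The universal genealogy is the one for which this exponent is as small as possible.

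We now describe the model. For each $n$ we are given a standard Borel type space, the type of a single ancestor $\varnothing$, and an environment of kernels $(q_1,\dots,q_n)$. An individual of type $x$ in generation $m-1$ produces a finite, possibly empty, list of children whose types have joint law $q_m(x,\cdot)$. Given their types, individuals reproduce independently. All of these ingredients may depend on $n$. We write $\p$ for the law of the tree and $Z_m$ for the size of generation $m$. The generation of an individual $w$ is $|w|$, and $w\wedge w'$ is the most recent common ancestor of $w$ and $w'$. We make two assumptions.
\begin{itemize}
\item[(A1)] Every individual, whatever its type, is childless with probability at least $\delta_n$, where $\delta_n=n^{-o(1)}$.
\item[(A2)] For some constant $C$, we have $\p(Z_n>0)\ge n^{-C}$ and
$\p(\max_{m\le n}Z_m>n^C\mid Z_n>0)\to0$.
\end{itemize}
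The first is a weak form of a classical non-degeneracy condition \cite{Jag}. The second is a crude form of criticality.

Condition on $Z_n>0$, choose $U_n$ uniformly from generation $n$, and let $U_0,\dots,U_n$ be its ancestral line. The \emph{family} $F(t,r)$ is the set of descendants of $U_{t-r}$ in generation $t$. Its size is $N(t,r)$. By convention $F(t,r)$ is all of generation $t$ if $r>t$, and is $\{U_t\}$ if $r<1$.

We observe the tree through a \emph{typical window} $(t-r,t]$. The time $t$ is uniform on $\{1,\dots,n\}$. The scale is $r=2^j$, with $j$ uniform on $\{0,\dots,J\}$ and $J=\lfloor\log_2n\rfloor$. Both are independent of each other and of the tree. We write $\PP$ for the resulting law. Throughout, $K=2^a$ denotes a power of two with $a\ge1$.

Let $w_1=U_t$, and let $w_2,\dots,w_k$ be independent uniform members of $F(t,r)$. Their rescaled genealogy is the matrix
\begin{equation}\label{eq:G}
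G=\Big(\frac{|w_i\wedge w_l|-(t-r)}{r}\Big)_{1\le i,l\le k}.
\end{equation}
For $k\geq 2$, the universal law $\Pi_k$ of such a matrix is constructed as follows. Choose $\lambda>0$ with density
\begin{equation}\label{eq:mix}
k(k-1)\lambda^{k-2}(1+\lambda)^{-k-1}.
\end{equation}
Given $\lambda$, let $s_1,\dots,s_{k-1}$ be i.i.d.\ on $[0,1]$ with distribution function $(1+\lambda)s/(1+\lambda s)$. Place $k$ leaves in a row at height one, and let the leaves in positions $i<l$ split at time $1-\max(s_i,\dots,s_{l-1})$. We call this tree the \emph{comb} with depths $(s_i)$. Finally, label the leaves uniformly at random.

The depths are exchangeable, so the ranked topology is that of Kingman's coalescent and is independent of the ordered split times. The law $\Pi_k$ is that of \cite{HJR,HPP} biased by the exponential Yaglom variable, which multiplies the density of $\lambda$ by $(k-1)/\lambda$. The bias appears because our families contain the ancestor of a survivor.

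\begin{theorem}[Linear growth and universality]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Families grow at least linearly, in the sense that
\begin{equation}\label{eq:lower}
\lim_{x\to\infty}\ \sup_K\ \limsup_{n\to\infty}\ \PP\Big(N(t,r)<\frac Kx\,N(t,r/K)\Big)=0 .
\end{equation}
Moreover, the following statements are equivalent.
\begin{itemize}
\item[(a)] The growth exponent is one: for every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\big(N(t,r)>K^{1+\eps}N(t,r/K)\big)=0 .
\]
\item[(b)] For every $k\ge2$, the conditional law of $G$ given $(t,r)$ converges weakly to $\Pi_k$, in probability.
\item[(c)] For every $K$, the ratio $N(t,r/K)/N(t,r)$ converges in law to $X/(X+Y)$. Here $X$ and $Y$ are independent, and both $KX$ and $X+Y$ have the size-biased exponential density $ye^{-y}$.
\end{itemize}
When they hold, universality extends to samples from several generations. Fix $p_2,\dots,p_k\in(0,1]$ and choose $w_i$ uniformly among the descendants of $U_{t-r}$ in generation $t-r+\lceil p_ir\rceil$. Then $G$ converges, in the sense of {\rm(b)}, to a law which depends only on $p_2,\dots,p_k$.
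\end{theorem}

Statement (b) says that the genealogy is close to $\Pi_k$ for all but a vanishing fraction of the pairs $(t,j)$. By \eqref{eq:lower}, $N(t,r)\to\infty$ in probability, so sampling without replacement gives the same result. The last assertion says that samples from the tree above $U_{t-r}$ look like samples from a critical finite-variance Galton--Watson tree conditioned to survive forever. The scaling limit of that tree is the self-similar continuum random tree \cite{Ald}.

Condition (a) can be checked from the population size alone.

\begin{theorem}[The population exponent]\label{thm:size}
Assume {\rm(A1)} and {\rm(A2)}. Then $\PP(Z_t<n^{1-\eps})\to0$ for every $\eps>0$. If also $\PP(Z_t>n^{1+\eps})\to0$ for every $\eps>0$, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{theorem}

\begin{corollary}[Kolmogorov's exponent implies universality]\label{cor}
Assume {\rm(A1)} and
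\begin{equation}\label{eq:kolm}
\sum_{m=0}^n\e[Z_m]\le n^{2+o(1)}\,\p(Z_n>0).
\end{equation}
Then {\rm(A2)}, {\rm(a)}, {\rm(b)} and {\rm(c)} hold.

Condition \eqref{eq:kolm} is satisfied if $\e[Z_n]\ge n^{-o(1)}$ and the following two quantities are at most $n^{o(1)}$, uniformly over types and generations: the mean number of descendants of an individual in any later generation, and the second moment of its number of children.
\end{corollary}

For example, the corollary covers every process satisfying (A1) in which each individual has one child on average, with bounded variance. The variance may depend on the type, and the types may evolve in any way. The motion of the types can be transient or reducible, and need not have any limiting behaviour. The corollary also covers percolation on an arbitrary tree of bounded degree whenever \eqref{eq:kolm} holds, since each vertex can serve as its own type.

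Let us discuss the scope of these results. They concern typical windows rather than the final generation, so they do not contain the theorems of \cite{HPP,FR,HP}. This restriction cannot be avoided. Let the root have $0$ or $n$ children with equal probability, and let all other individuals have critical geometric offspring. Then \eqref{eq:kolm} holds, but three individuals sampled from generation $n$ merge simultaneously at the root with probability bounded away from zero.

The exponent one in Theorem \ref{thm:size} cannot be raised. The generating function $s+(1-s)^{1+\alpha}/(1+\alpha)$, with $\alpha\in(0,1)$, gives populations of size $n^{1/\alpha}$ and multiple mergers \cite{Slack,HJP}. Nor can (A1) be dropped. Suppose that an immortal individual produces, in each generation, one immortal sterile individual. Then (A2) and (a) hold, but every sample tree is a caterpillar or a single line.

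Inequality \eqref{eq:lower} has two precursors. Among $\Lambda$-coalescents of total mass one, Kingman's comes down from infinity fastest \cite{BBL}. For percolation on trees, a first-moment bound of this kind follows from the capacity estimate of Lyons \cite{Lyons}. Our main contribution is the rigidity statement, that attaining the bound determines the genealogy.

The proof starts from the size-biasing with discounting of \cite{HPP,HJP}, which turns $(U_m)$ into a spine and supplies a reproductive value $h$. We then show that $N(t,r)/r$ is comparable to a product of two factors. One is the rate at which siblings of the spine receive reproductive value. The other is the number of individuals per unit of reproductive value. Both are supermartingales as the scale decreases, and this gives \eqref{eq:lower}. If the exponent is one, neither can decay at an exponential rate, so both are nearly constant across most scales. This replaces the ergodic theorem along the spine on which earlier proofs rely. The passage from an exponent to most scales is in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}. The limit is then identified by the method of moments for genealogies \cite{FS,FR}, with a truncation as in \cite{HJR,BFS}.

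The paper is organised as follows. Section 2 constructs the spine and proves three estimates for it. Section 3 compares neighbouring scales and passes from one spine to a sample. Section 4 contains the proofs of the main results.

\section{Multitype trees with a spine}

\subsection{Size-biasing and discounting}

From now on the generation of an individual is part of its type. Consider a branching process run for finitely many generations. A finite function $h\ge0$ of the type, with $h(\varnothing)>0$, is \emph{harmonic} if $h(x)$ equals the expected sum of $h$ over the children of $x$, for every $x$ before the last generation. The associated \emph{spine law} is
\[
\QQ(\mathrm dT,w)=\p(\mathrm dT)\,h(w)/h(\varnothing).
\]
It is a law on trees $T$ with a marked individual $w$ in the last generation. The ancestral line $(U_m)$ of $w$ is the \emph{spine}. We use two standard facts \cite{LPP,BK}.
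\begin{itemize}
\item[(S1)] A spine individual of type $x$ reproduces according to its original law weighted by $\sum_{\text{children}}h/h(x)$. The spine continues through a child chosen proportionally to $h$. The other children start independent processes with the original law.
\item[(S2)] The first $m$ generations and $U_m$ have joint law $\p(\mathrm dT)h(w)/h(\varnothing)$. In particular, given these generations, $U_m$ is chosen proportionally to $h$.
\end{itemize}

We enlarge $\PP$ by an independent standard exponential variable $\mathbf e$ and set $\theta=\mathbf e/Z_n$. For a fixed value of $\theta$, let $\p^\theta$ be the law $\p$ weighted by $e^{-\theta Z_n}$ and normalised. A subscript $x$ indicates that the process starts from an individual of type $x$.

\begin{lemma}\label{lem:tilt}
The law $\p^\theta$ is that of a branching process satisfying {\rm(A1)}, and $h(x)=\theta\,\e^\theta_x[Z_n]$ is harmonic for it. Under $\PP$ and given $\theta$, the tree and $U_n$ have the spine law associated with $\p^\theta$ and $h$.
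\end{lemma}

\begin{proof}
Let $g(x)=\e_x[e^{-\theta Z_n}]\in(0,1]$. The weight factorises over subtrees. Hence, under $\p^\theta_x$, the list $(x_i)$ of children has density $\prod_i g(x_i)/g(x)$, and the subtrees are independent with laws $\p^\theta_{x_i}$. The empty list receives the factor $1/g(x)\ge1$, which gives (A1).

The function $h$ is finite because $ze^{-\theta z}$ is bounded. It is harmonic, and it equals $\theta$ in generation $n$. The joint law of the tree, $U_n$ and $\theta$ is
\[
\frac{\p(\mathrm dT)}{\p(Z_n>0)}\cdot\frac1{Z_n}\cdot Z_ne^{-\theta Z_n}\ud\theta .
\]
For fixed $\theta$ this is proportional to $\p^\theta(\mathrm dT)$ times the counting measure on generation $n$.
\end{proof}

Let $\Delta_m$ be the sum of $h$ over the siblings of $U_m$, and set
\[
H_m=h(U_m),\qquad A_m=H_m+\Delta_m,\qquad
S(s,s')=\sum_{s<m\le s'}\Delta_m,\qquad W(t,r)=\sum_{w\in F(t,r)}h(w).
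\]
Let $\G_m$ be generated by $\theta$, the window, $U_0,\dots,U_m$, and the lists of children of $U_0,\dots,U_{m-1}$. By (S1) and harmonicity, for $r\le t$,
\begin{equation}\label{eq:spinedec}
\EE[W(t,r)\mid\G_t]=H_t+S(t-r,t).
\end{equation}
Given $\G_{m-1}$, the variable $A_m$ is the size-biased version of a variable with mean $H_{m-1}$, which vanishes with probability at least $\delta_n$. Using Jensen's inequality for the second and third bounds, we obtain for $c\geq0$
\begin{equation}\label{eq:onestep}
\begin{gathered}
\EE\Big[\frac{H_{m-1}}{A_m}\,\Big|\,\G_{m-1}\Big]\le1-\delta_n,\\
\EE\Big[\frac1{A_m+c}\,\Big|\,\G_{m-1}\Big]\le\frac1{H_{m-1}+c},\qquad
\EE[A_m\mid\G_{m-1}]\ge H_{m-1}.
\end{gathered}
\end{equation}

\subsection{Three estimates along the spine}

Put $\ell=\lceil\delta_n^{-1}\log^2n\rceil$, so that $\ell=n^{o(1)}$. The first estimate is the only place where (A1) and (A2) are used.

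\begin{lemma}\label{lem:poly}
There are a constant $C'$ and events $\Omega_n$, not involving the window, with $\PP(\Omega_n)\to1$, on which $S(0,n)\le n$ and
\[
S(s,s+\ell)\ \ge\ \min_{s<m\le s+\ell}H_m\ \ge\ n^{-C'}\qquad\text{for all }0\le s\le n-\ell .
\]
\end{lemma}

\begin{proof}
As in \eqref{eq:spinedec}, $\EE[H_n+S(0,n)]=\EE[\theta Z_n]=1$. By the last bound in \eqref{eq:onestep}, $\EE[H_m+S(0,m)]$ is non-decreasing in $m$. Markov's inequality now gives $S(0,n)\le n$ and $\max_mH_m\le n^2$ with probability tending to one.

The density of $\theta$ is $f(\theta)=\e[Z_ne^{-\theta Z_n}]/\p(Z_n>0)$, so
\[
H_0\ge\theta f(\theta)\,\p(Z_n>0).
\]
By (A2), $n^{-C-1}\le\theta\le n$ with probability tending to one. Also $\PP(f(\theta)\le n^{-2},\,\theta\le n)\le1/n$. Hence $H_0\ge n^{-2C-3}$ with probability tending to one. By (S2),
\[
\PP\big(H_m\le n^{-2}H_0/Z_m\big)\le n^{-2}.
\]
A union bound and (A2) give $\min_mH_m\ge n^{-C'}$ with probability tending to one, where $C'=3C+5$.

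By the first bound in \eqref{eq:onestep} and another union bound, with probability tending to one we have, for all $s$,
\[
n^2(1-\delta_n)^\ell\ \ge\ \prod_{m=s+1}^{s+\ell}\frac{H_{m-1}}{A_m}
=\frac{H_s}{H_{s+\ell}}\prod_{m=s+1}^{s+\ell}\Big(1+\frac{\Delta_m}{H_m}\Big)^{-1}
\ge n^{-C'-2}\exp\Big(-\frac{S(s,s+\ell)}{\min_{s<m\le s+\ell}H_m}\Big).
\]
The last fraction is therefore at least $\log^2n-(C'+4)\log n$, which exceeds one for large $n$.
\end{proof}

The second estimate says that the reproductive value of a spine individual is soon matched by that of the siblings of the spine.

\begin{lemma}\label{lem:stop}
Let $\tau$ be a $(\G_m)$-stopping time with values in $\{0,\dots,n-\ell\}\cup\{\infty\}$. For $\eps>0$,
\[
\PP\big(\tau<\infty,\ S(\tau,\tau+\ell)<\eps H_\tau,\ \Omega_n\big)\le2\eps\,\PP(\tau<\infty).
\]
\end{lemma}

\begin{proof}
For $m>\tau$ we have $H_m+S(\tau,m)=A_m+S(\tau,m-1)$. So by \eqref{eq:onestep}, $(H_m+S(\tau,m))^{-1}$, $m\ge\tau$, is a supermartingale started from $1/H_\tau$. On the event in the statement, Lemma \ref{lem:poly} provides $m\in(\tau,\tau+\ell]$ such that
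\[
H_m+S(\tau,m)\le2S(\tau,\tau+\ell)<2\eps H_\tau .
\]
The maximal inequality completes the proof.
\end{proof}

The third estimate is a partial converse to \eqref{eq:spinedec}. It uses the depth-first martingale of \cite{Pow,HP}.

\begin{lemma}\label{lem:dfs}
On $\{r\le t\}$, for positive $\G_{t-r}$-measurable variables $u$ and $v$,
\[
\PP\big(W(t,r)\le u,\ S(t-r,t)>2v\ \big|\ \G_{t-r}\big)\le2u/v .
\]
\end{lemma}

\begin{proof}
Let $x$ be the type of $U_{t-r}$. Explore its subtree in depth-first order, revealing one at a time the lists of children of the individuals in generations before $t$. At each step, sum $h$ over the individuals that have been born but whose children have not been revealed. Under $\p^\theta_x$ this sum is a non-negative martingale started from $h(x)$. So the event $E$ that it ever exceeds $v$ has probability at most $h(x)/v$.

Under $\PP(\,\cdot\mid\G_{t-r})$ the subtree has density $W(t,r)/h(x)$ with respect to $\p_x^\theta$. Hence $E\cap\{W(t,r)\le u\}$ has conditional probability at most $u/v$.

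Just after the children of $U_{t-1}$ are revealed, the sum includes every sibling lying to the right of one of $U_{t-r+1},\dots,U_t$. Thus $E$ occurs if these siblings contribute more than $v$ to $S(t-r,t)$. The siblings to the left are handled by reversing the order of exploration.
\end{proof}

\section{Scaling limits along the spine}

\subsection{Comparison of neighbouring scales}

For random variables depending on $n$, we write $\xi\lesssim\xi'$ if $\xi/\xi'$ is bounded in probability as $n\to\infty$. We write $\xi\asymp\xi'$ if also $\xi'\lesssim\xi$. Events of vanishing probability are discarded. In particular, since $r/\ell\to\infty$ and $r/n\to0$ in probability, we may assume that any fixed dilation of the window lies in $(0,n]$. We shall often use the following fact.
\begin{equation}\label{eq:shift}
\text{Adding a fixed integer to $j$ changes its law by $o(1)$ in total variation.}
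\end{equation}

For $i\ge0$, divide $\{1,\dots,n\}$ into consecutive \emph{blocks} of length $2^i$, the last one possibly shorter. Let $I_i$ be the block containing $t$, and put
\[
S(I_i)=\sum_{m\in I_i}\Delta_m,\qquad M_i=\frac{S(I_i)}{|I_i|}.
\]
Given everything except $t$, the sequence $M_i$ is a martingale as $i$ decreases.

For fixed $a$ and $a'$, the block $I_{j+a}$ has full length with probability tending to one. In that case $I_{j-a'}$ is uniform among its $2^{a+a'}$ sub-blocks, given the tree, $\theta$, the spine, $j$ and $I_{j+a}$. So the probability that some sub-block has a given property is at most $2^{a+a'}$ times the probability that $I_{j-a'}$ has it, plus $o(1)$. We call this the \emph{sub-block bound}. Note also that
\begin{equation}\label{eq:inside}
\PP\big((t-2r,t+r]\not\subset I_{j+a}\big)\le3\cdot2^{-a}+o(1).
\end{equation}

\begin{proposition}\label{prop:compare}
Each of $S(t-2r,t-r)$, $S(t-r,t)$, $S(t,t+r)$ and $W(t,r)$ is $\asymp rM_j$.
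\end{proposition}

\begin{proof}
Fix $a$, and let $j_0=\lceil\log_2\ell\rceil=o(J)$. On the event $\Omega_n\cap\{|I_{j_0}|=2^{j_0}\}$, the numbers $S(I_i)$, $i\ge j_0$, increase with $i$ and lie in $[n^{-C'},n]$. By telescoping,
\[
\frac1{J+1}\sum_{i=j_0+1}^{J}\log_2\frac{S(I_{i+a})}{S(I_{i-1})}\le(a+1)(C'+1).
\]
The terms are non-negative and $j$ is independent of them, so $S(I_{j+a})\lesssim S(I_{j-1})$. By the sub-block bound, $S(I_{j+a})$ is $\lesssim$ the smallest $S$-mass of its sub-blocks of length $r/2$.

Outside the event in \eqref{eq:inside}, each of $(t-2r,t-r]$, $(t-r,t]$, $(t,t+r]$ and $I_j$ contains such a sub-block and is contained in $I_{j+a}$. Since $a$ is arbitrary, the first three claims follow.

Lemma \ref{lem:stop} with $\tau=t$ gives $H_t\lesssim S(t,t+\ell)\le S(t,t+r)$. Together with \eqref{eq:spinedec}, this shows that $W(t,r)\lesssim rM_j$. For the reverse bound let $B=S(t-2r,t-r)$, which is $\G_{t-r}$-measurable. Lemma \ref{lem:dfs} gives
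\[
\PP\big(W(t,r)\le\eps^2B\big)\le2\eps+\PP\big(S(t-r,t)\le2\eps B\big)+o(1).
\]
Since $S(t-r,t)\asymp B$, we conclude that $B\lesssim W(t,r)$.
\end{proof}

\subsection{From one spine to a sample}

In this subsection $r$ is deterministic, and the notation $H_m$ and $S(0,m)$ refers to a general spine law.

\begin{proposition}\label{prop:moments}
Take a sequence of branching processes, each run for $r$ generations and equipped with a harmonic function $h$ and its spine law $\QQ$. Suppose that $r\to\infty$ and that
\begin{equation}\label{eq:linear}
\max_{0\le m\le r}\Big(\Big|S(0,m)-\frac{2m}r\Big|+H_m\Big)\longrightarrow0\qquad\text{in probability.}
\end{equation}
Fix $p_2,\dots,p_k\in(0,1]$. Let $w_1=U_r$, and choose $w_2,\dots,w_k$ independently from generations $\lceil p_ir\rceil$, proportionally to $h$. Then $G=(|w_i\wedge w_l|/r)$ converges in law to a limit which depends only on $p_2,\dots,p_k$. When all $p_i$ equal one, the limit is $\Pi_k$.
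\end{proposition}

\begin{proof}
Choose $\eps\to0$, with $\eps\le1/2$, such that the probability $\eta$ that the maximum in \eqref{eq:linear} exceeds $\eps$ tends to zero. For an individual $w$, let $S(w)$ be the sum of $h$ over the siblings of $w$ and of its ancestors. Thus $S(U_m)=S(0,m)$. Call $w$ \emph{good} if
\[
\big|S(v)-2|v|/r\big|+h(v)\le\eps
\]
for $v=w$ and for every ancestor $v$ of $w$. Call it \emph{bad} otherwise.

For any $k\ge1$ and any heights $p_1,\dots,p_k\in(0,1]$, define a measure on trees with $k$ marked individuals by
\[
\Lambda_k(f)=\frac1{h(\varnothing)}\,\e\Big[\sum_{|w_i|=\lceil p_ir\rceil,\ i\le k}h(w_1)\cdots h(w_k)\,f\Big].
\]
It does not depend on the order in which the marks are listed. By (S2), $\Lambda_1$ is a probability measure and $\Lambda_1(w_1\text{ bad})\le\eta$.

\smallskip\noindent\emph{Step 1: adding one mark.}
Let $T_k$ be the union of the ancestral lines of $w_1,\dots,w_k$. A \emph{side child} is a sibling of a vertex of $T_k$ which is not itself in $T_k$. Condition on $T_k$ and on the types of its vertices and side children. The subtrees of the side children and of the tips of $T_k$ are then independent, with the original law.

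A new mark $w_{k+1}$, in generation $m=\lceil p_{k+1}r\rceil$, can leave $T_k$ through a side child $z$ with $|z|\le m$. By harmonicity this possibility has total weight $h(z)$. Otherwise the new mark is a vertex $v$ of $T_k$, or descends from a tip $v$. There are at most $k$ such vertices $v$, and each has weight $h(v)$.

The good siblings along any one ancestral line have total weight at most $2+\eps$. Indeed, if $z$ is one in the latest generation, then their total weight is at most $S(z)+h(z)$. Hence, for any $w_1,\dots,w_k$, the good choices of $w_{k+1}$ have weight at most $k(2+\eps)+k\eps\le3k$. Iterating, and listing the bad mark first for the second bound, we get
\begin{equation}\label{eq:bounds}
\Lambda_{k+1}(\text{all good})\le3^kk!,\qquad
\Lambda_{k+1}(w_1,\dots,w_k\text{ good},\ w_{k+1}\text{ bad})\le\eta\,3^kk!.
\end{equation}

\smallskip\noindent\emph{Step 2: the limiting moments.}
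Suppose that $w_1,\dots,w_k$ are good. Put $g_1=0$ and $g_i=\max_{l<i}G_{il}$. Assign each side child to the first line along which it is a sibling. Those assigned to line $i$ lie in generations after $rg_i$. From generation $rg_i+2$ on, they are all the siblings along line $i$, except for at most $k-1$ vertices of $T_k$. Therefore those in generations up to $yr$ have total weight
\[
2(y\wedge G_{ii}-g_i)_++O(k\eps+1/r),
\]
uniformly in $y$.

Suppose that $w_{k+1}$ leaves through a side child $z$ assigned to line $i$. Then $G_{k+1,l}=y\wedge G_{il}$ for $l\le k$, where $y=(|z|-1)/r$. Write $G^{i,y}$ for $G$ extended in this way, with last diagonal entry $p_{k+1}$. For a continuous function $\varphi$, the weighted sum of $\varphi$ over all choices of $w_{k+1}$ is thus, up to a uniform $o(1)$,
\[
\mathcal A\varphi(G)=2\sum_{i=1}^k\int_0^{p_{k+1}}\mathbf 1_{\{g_i<y<G_{ii}\}}\,\varphi(G^{i,y})\ud y .
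\]
This function is again continuous. By \eqref{eq:bounds},
\[
\Lambda_{k+1}(\varphi;\text{ all good})=\Lambda_k(\mathcal A\varphi;\text{ all good})+o(1).
\]
By induction, $\Lambda_k(\varphi;\text{ all good})$ converges to $L_k(\varphi)$, where the finite measure $L_k$ depends only on the heights. It is obtained by attaching the lines one after another, each at a point distributed according to twice the length measure.

Suppose that all heights equal one. Each labelled binary tree with distinct split times arises from exactly one sequence of attachments, with density $2^{k-1}$. It also has $2^{k-1}$ planar orderings. So $L_k$ is $k!$ times the law of a uniformly labelled comb with i.i.d.\ uniform depths.

Let $\Gamma$ have density $ye^{-y}$. By scaling, the total weight of $q$ further marks attached, directly or through one another, to a segment of length $c$ ending at their height is
\begin{equation}\label{eq:gamma}
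(q+1)!\,c^q=\e[(c\Gamma)^q].
\end{equation}

\smallskip\noindent\emph{Step 3: normalisation.}
Take $p_1=1$. Let $V_i$ be the total $h$-mass of the good individuals in generation $\lceil p_ir\rceil$. For continuous $\varphi\ge0$, put
\[
\Phi=\mathbf 1_{\{U_r\text{ good}\}}\sum_{w_2,\dots,w_k\text{ good}}h(w_2)\cdots h(w_k)\,\varphi(G),
\]
where $w_1=U_r$. Each mixed moment $\QQ[\Phi\prod_{i\geq2}V_i^{q_i}]$ is of the form treated in Step 2, with repeated heights, so it converges. By \eqref{eq:bounds} the limits grow at most like a factorial times an exponential. They therefore determine a finite measure $m_\varphi$, which depends only on $\varphi$ and the heights. The measures $\QQ[\Phi;(V_2,\dots,V_k)\in\cdot\,]$ converge weakly to $m_\varphi$. In the same way, \eqref{eq:gamma} shows that $V_i$ converges in law to $p_i\Gamma$.

Since $\Phi\le\|\varphi\|_\infty\prod_{i\ge2}V_i$ and $\Gamma>0$, small values of the $V_i$ are negligible. Hence
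\[
\QQ\Big[\frac{\Phi}{V_2\cdots V_k}\Big]\longrightarrow\int\frac{m_\varphi(\mathrm dy)}{y_2\cdots y_k}.
\]
By \eqref{eq:bounds}, the $h$-mass of the bad individuals in each of these generations has expectation at most $3\eta$ on $\{U_r\text{ good}\}$. So the sampled individuals are all good with probability tending to one, and $\QQ[\varphi(G)]$ has the same limit.

Finally, let all heights equal one, so that the $V_i$ coincide. The tree $G$ is a union of $k$ segments with lengths $c_i=1-g_i$. These lengths are $1$ and the depths $s_1,\dots,s_{k-1}$, in some order. By \eqref{eq:gamma} and the multinomial theorem, $m_\varphi$ is the mixture under $\varphi(G)L_k(\mathrm dG)$ of the laws of $\sum_ic_i\Gamma_i$, where the $\Gamma_i$ are independent copies of $\Gamma$. Using $y^{1-k}=\int_0^\infty\lambda^{k-2}e^{-\lambda y}\ud\lambda/(k-2)!$, the limit becomes
\[
\int_0^\infty\frac{\lambda^{k-2}}{(k-2)!\,(1+\lambda)^2}\int\varphi(G)\prod_{i=1}^{k-1}\frac1{(1+\lambda s_i)^2}\,L_k(\mathrm dG)\ud\lambda .
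\]
By the description of $L_k$ and \eqref{eq:mix}, this equals $\Pi_k(\varphi)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a factorisation and the lower bound.}
Let $\rho(t,s)=N(t,s)/W(t,s)$. Condition on $\theta$, the window and the first $t$ generations. By (S2), $U_t$ is chosen proportionally to $h$.

For $s'\le s$, divide $F(t,s)$ into subfamilies $B$ according to the ancestor in generation $t-s'$. Denote their sizes by $N_B$ and their $h$-masses by $W_B$. Given $U_{t-s}$, we have $F(t,s')=B$ with probability $W_B/W(t,s)$. Hence the conditional mean of $\rho(t,s')$ is
\[
\sum_{B:\,W_B>0}\frac{N_B}{W(t,s)}\le\rho(t,s).
\]
Thus $\rho(t,s)$ is a supermartingale as $s$ decreases.

Put $R_i=W(t,2^i)/(2^iM_i)$. With $K=2^a$,
\begin{equation}\label{eq:factor}
\frac{K\,N(t,r/K)}{N(t,r)}=\frac{\rho(t,r/K)}{\rho(t,r)}\cdot\frac{M_{j-a}}{M_j}\cdot\frac{R_{j-a}}{R_j}.
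\end{equation}
The first two factors have mean at most one. By Proposition \ref{prop:compare}, $R_j\asymp1$. By \eqref{eq:shift}, $R_{j-a}$ has the same law as $R_j$ up to $o(1)$. So the probability that \eqref{eq:factor} exceeds $x^4$ is at most
\[
2/x+2\,\PP\big(R_j\notin[1/x,x]\big)+o(1).
\]
Apart from the $o(1)$, this bound does not depend on $K$, and \eqref{eq:lower} follows.

\smallskip\noindent\emph{Step 2: under {\rm(a)} both factors are locally constant.}
Let
\[
d(y)=\log\frac{1+y}{2\sqrt y},\qquad y>0,\qquad d(0)=\infty .
\]
This function is non-negative, vanishes only at $y=1$, and tends to infinity at $0$ and at $\infty$. Let $y_1,\dots,y_a$ be successive ratios of a non-negative supermartingale, with $0/0=1$. Then $\EE[\prod_i(1+y_i)/2]\le1$, and consequently
\begin{equation}\label{eq:hell}
\EE\Big[\sqrt{y_1\cdots y_a}\ \exp\sum_{i=1}^ad(y_i);\ y_1\cdots y_a>0\Big]\le1 .
\end{equation}

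Assume (a), and fix $\eps>0$. Take the $y_i$ to be the successive ratios of either $\rho(t,2^j),\dots,\rho(t,2^{j-a})$ or $M_j,\dots,M_{j-a}$. Let $K$ be large, and then $n$ large. With probability at least $1-\eps$, the left side of \eqref{eq:factor} is at least $K^{-\eps}$, while the product of the two other factors is at most $K^\eps$. On this event $y_1\cdots y_a\ge K^{-2\eps}$.

By \eqref{eq:hell} and Markov's inequality, we then have $\sum_id(y_i)\le2\eps\log K\le2\eps a$ with probability at least $1-2\eps$. Therefore
\[
\frac1a\sum_{i=1}^a\EE[d(y_i)\wedge1]\le4\eps .
\]
By \eqref{eq:shift}, every term equals the first one up to $o(1)$. Since $\eps$ is arbitrary, $y_1\to1$ in probability. Using \eqref{eq:shift} again, for every fixed $K=2^a$,
\begin{equation}\label{eq:const}
\frac{\rho(t,r/K)}{\rho(t,r)}\longrightarrow1\qquad\text{and}\qquad\frac{M_{j-a}}{M_{j+a}}\longrightarrow1\qquad\text{in probability.}
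\end{equation}

\smallskip\noindent\emph{Step 3: the spine satisfies \eqref{eq:linear}.}
By \eqref{eq:const} and the sub-block bound, all sub-blocks of length $2^{j-a}$ in $I_{j+a}$ have $S$-mass $(1+o(1))2^{j-a}M_{j+a}$, with probability tending to one. Put $b=S(t-2r,t-r)/2$, which is $\G_{t-r}$-measurable. Using \eqref{eq:inside} and the monotonicity of $S$, and letting $a\to\infty$, we obtain
\begin{equation}\label{eq:Slin}
\max_{0\le m\le2r}\Big|\frac{S(t-r,t-r+m)}b-\frac{2m}r\Big|\longrightarrow0\qquad\text{in probability.}
\end{equation}

Fix $\eps>0$ and let $\tau$ be the first $m\in[t-r,t]$ with $H_m>\eps b$. Set $\tau=\infty$ if there is no such $m$, if $\ell>r$, or if $(t-2r,t+r]\not\subset(0,n]$. Lemma \ref{lem:stop}, applied with the constant $1/4$, gives
\[
\tfrac12\PP(\tau<\infty)\le\PP\big(\tau<\infty,\ S(\tau,\tau+\ell)>\eps b/4\big)+\PP(\Omega_n^c).
\]
The right side tends to zero by \eqref{eq:Slin}, because $\ell/r\to0$. Thus $\max_{t-r\le m\le t}H_m/b\to0$ in probability.

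\smallskip\noindent\emph{Step 4: {\rm(a)} implies {\rm(b)} and the last assertion.}
Put $r_i=\lceil p_ir\rceil$ and $t_i=t-r+r_i$. First choose $w_i'$ from $F(t_i,r_i)$ proportionally to $h$, for $2\le i\le k$. Let $G'$ be the matrix \eqref{eq:G} of $U_t,w_2',\dots,w_k'$.

Given $\G_{t-r}$, the subtree of $U_{t-r}$ up to generation $t$ has a spine law with harmonic function $h/b$. By Step 3 and Markov's inequality, the conditional probability that its maximum in \eqref{eq:linear} exceeds any fixed $\eps$ tends to zero in probability. We apply Proposition \ref{prop:moments} along subsequences on which these convergences, and $r\to\infty$, hold almost surely on a common probability space. It follows that the conditional law of $G'$ given $\G_{t-r}$ converges in probability to the limit described there.

It remains to replace $w_i'$ by a uniform member $w_i$ of $F(t_i,r_i)$. Fix $K\ge1/p_i$. The pair $(t_i,j)$ is independent of the tree, and its law is within $o(1)$ of that of $(t,j)$ in total variation. So \eqref{eq:const} holds with $t_i$ in place of $t$. The product of the two successive ratios
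\[
\frac{\rho(t_i,r_i)}{\rho(t_i,r)}\qquad\text{and}\qquad\frac{\rho(t_i,r/K)}{\rho(t_i,r_i)}
\]
thus tends to one. By \eqref{eq:hell} and Fatou's lemma, each of them tends to one in probability.

Divide $F(t_i,r_i)$ into subfamilies $B$ according to the ancestor in generation $t_i-r/K$. Compare the conditional laws of the subfamilies containing $w_i'$ and $w_i$. As in Step 1, their total variation distance has mean
\[
\EE\Big[\sum_B\Big(\frac{W_B}{W(t_i,r_i)}-\frac{N_B}{N(t_i,r_i)}\Big)_+\Big]
=\EE\Big[\Big(1-\frac{\rho(t_i,r/K)}{\rho(t_i,r_i)}\Big)_+\Big]\longrightarrow0 .
\]
We can therefore couple the two samples so that, with probability tending to one, $w_i$ and $w_i'$ lie in the same subfamily for every $i$. The entries of $G$ and $G'$ then differ by at most $2/K$. Letting $K\to\infty$ proves the last assertion of the theorem. The case $p_2=\dots=p_k=1$ is (b).

\smallskip\noindent\emph{Step 5: {\rm(b)} implies {\rm(c)}, and {\rm(c)} implies {\rm(a)}.}
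Let $s=1/K$. The $(k-1)$-th moment of $N(t,r/K)/N(t,r)$ is the probability that all entries of $G$ are at least $1-s$. The depths under $\Pi_k$ have no atoms. So under (b) this moment converges to
\[
k(k-1)\int_0^\infty\frac{\lambda^{k-2}}{(1+\lambda)^2}\Big(\frac s{1+\lambda s}\Big)^{k-1}\ud\lambda .
\]
The variables in (c) exist, because $(1+\lambda s)/(1+\lambda)=s+(1-s)/(1+\lambda)$ is a Laplace transform. They satisfy
\[
\e[X^{k-1}e^{-\lambda X}]=\frac{k!\,s^{k-1}}{(1+\lambda s)^{k+1}},\qquad
\e[e^{-\lambda Y}]=\Big(\frac{1+\lambda s}{1+\lambda}\Big)^2 .
\]
The integral is therefore
\[
\int_0^\infty\frac{\lambda^{k-2}}{(k-2)!}\,\e[X^{k-1}e^{-\lambda(X+Y)}]\ud\lambda=\e\Big[\Big(\frac X{X+Y}\Big)^{k-1}\Big].
\]
Moments determine a law on $[0,1]$, so (c) follows.

Under (c), the upper limit in $n$ appearing in (a) is at most
\[
\p(KX\le K^{-\eps/2})+\p(X+Y\ge K^{\eps/2}).
\]
This tends to zero as $K\to\infty$, which gives (a).
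\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
For $K=2^a$, put
\[
D_i=\frac1a\log_2\frac{N(t,2^i)}{N(t,2^{i-a})}\ge0 .
\]
Since $1\le N(t,\cdot)\le Z_t$, telescoping gives
\begin{equation}\label{eq:tele}
\frac1{J+1}\sum_{i=0}^JD_i\le\frac{\log Z_t}{\log n}.
\end{equation}
Fix $\eta\in(0,1)$. By \eqref{eq:lower}, $\PP(D_j<1-\eta)\le\eta$ for large $a$ and then large $n$. Hence $\EE[(1-D_j)_+]\le2\eta$. The left side of \eqref{eq:tele} is an average over $j$, so
\[
\EE\big[(1-\log Z_t/\log n)_+\big]\le2\eta .
\]
Since $\eta$ is arbitrary, this proves the first claim.

Now suppose that the event $E=\{Z_t\le n^{1+\eta}\}$ has probability tending to one. It does not involve $j$, so \eqref{eq:tele} gives $\EE[D_j;E]\le1+\eta$. Therefore
\[
\EE[(D_j-1)_+;E]=\EE[D_j-1;E]+\EE[(1-D_j)_+;E]\le3\eta+o(1).
\]
Thus $\limsup_n\PP(D_j>1+\eps)\le3\eta/\eps$ for all large $a$. Letting $\eta\to0$ gives (a), and Theorem \ref{thm:main} gives the rest.
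\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $Z_0=1$, condition \eqref{eq:kolm} gives $\p(Z_n>0)\ge n^{-2-o(1)}$. It also gives $\EE[\sum_mZ_m]\le n^{2+o(1)}$, and hence $\EE[Z_t]\le n^{1+o(1)}$. By Markov's inequality, (A2) holds with $C=3$ and Theorem \ref{thm:size} applies.

For the second part, let $\mu\ge1$ bound the mean numbers of descendants, and let $\sigma^2$ bound the second moments. Splitting pairs of individuals at their most recent common ancestor, we find
\[
\e[Z_n^2]\le\mu+n\mu^3\sigma^2\le n^{1+o(1)}.
\]
Hence $\p(Z_n>0)\ge\e[Z_n]^2/\e[Z_n^2]\ge n^{-1-o(1)}$. Since $\sum_m\e[Z_m]\le n^{1+o(1)}$, condition \eqref{eq:kolm} follows.
\end{proof}

\end{document}
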